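\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\blk}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Izergin--Korepin identity by partial fractions]
{An elementary proof of the Izergin--Korepin-type identity\\ for the 8VSOS model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rosengren's formula, which writes the domain wall
partition function of the 8VSOS model as a sum of $2^n$ determinants. The
formula is obtained from a partial fraction expansion in one variable, the
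dynamical parameter. The argument rests on the three-term identity for theta
functions. It does not use the Yang--Baxter equation, the symmetry of the
partition function or Korepin's recursions.
\end{abstract}

\maketitle

\section{Introduction}

The partition function of the six-vertex model with domain wall boundary
conditions is a weighted sum over alternating sign matrices. Korepin \cite{ko}
found a list of properties that characterize it, and Izergin \cite{i} found a
determinant having these properties. Kuperberg \cite{k} later used this
determinant to count alternating sign matrices.

Baxter's 8VSOS model \cite{b1} has the same states, but its weights are built
from theta functions and involve an additional, dynamical, parameter $\la$.
Rosengren \cite[Theorem 5.1]{r} proved that its partition function $Z_n$ is a
sum of $2^n$ determinants, which contain a free parameter $\ga$. His proof
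follows Korepin and Izergin. It starts from the dynamical Yang--Baxter
equation, whose verification comes down to six scalar identities
\cite[\S 3.4]{r2}. From this one deduces that $Z_n$ is symmetric in the row
parameters and in the column parameters. One then determines the
quasi-periodicity of $Z_n$ and proves two recursions. Finally, one checks that
the proposed formula has the same symmetry, analytic behaviour, recursions and
initial value, and appeals to a uniqueness theorem for theta functions. The
Yang--Baxter equation also underlies \cite{g1,g2,prs}, where other expressions
for $Z_n$ are obtained. For alternative approaches in the six-vertex case, see
\cite{l,mpt}.

Our aim is to replace this verification by a direct computation in two steps.
We first write $Z_n$ as a sum over permutations, by moving a lattice path across
the square. Each move is at most one application of the three-term identity. We
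then expand the result in partial fractions with respect to $\la$. There are
$n+1$ poles, and the pole at $\la=k-n$ produces the $\binom nk$ determinants
indexed by sets of size $k$. None of the ingredients listed in the previous
paragraph is needed, and the formula does not have to be known in advance.

The first step is assembled from known ideas. Elliptic weight functions and
their exchange relation are due to Felder, Tarasov and Varchenko \cite{ftv,tv};
our conventions are close to those of \cite[\S 3]{frv}. The use of such a
relation to compute a partition function with fixed boundary goes back to
Baxter's perimeter Bethe ansatz \cite{b2}. The resulting sum over permutations
was found, by other methods, in \cite[Theorem~4.1]{r} and \cite{prs}. We believe
that the second step is new. Rosengren mentions that he first reached his
formula from the sum over permutations, by a complicated argument that he does
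not reproduce. He also observes that a special case of the formula is a partial
fraction expansion in $\la$, see the discussion preceding
\cite[Corollary 5.4]{r}. Our second step turns that consequence into a proof.

The paper is arranged as follows. In \S\ref{tfs} and \S\ref{ms} we fix notation
and recall three classical identities. The first step is carried out in
\S\ref{wfs} and the second in \S\ref{iks}. No result from the papers just
mentioned is used without proof.

\section{Theta functions}\label{tfs}

Let $\operatorname{Im}(\tau)>0$ and $\eta\notin\mathbb Z+\tau\mathbb Z$. With
$p=e^{2\pi i\tau}$ and $q^x=e^{2\pi i\eta x}$, put
$$[x]=q^{-x/2}\prod_{j=0}^\infty(1-p^jq^x)(1-p^{j+1}q^{-x}).$$
This is an odd entire function, which vanishes exactly when
$\eta x\in\mathbb Z+\tau\mathbb Z$. We write $[k]!=[1][2]\dotsm[k]$, with
$[0]!=1$, and denote the sum of the coordinates of a vector $x$ by $|x|$. All
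identities are identities of meromorphic functions, so variables may be assumed
generic.

Fix a number $s$ and let
$$\br vw=[v-w][s-v-w].$$
After shifting each variable by $s/2$, Weierstrass' three-term identity
\cite[p.~451]{ww} reads
\begin{equation}\label{tt}
\br{v_1}{v_3}\br{v_2}{v_4}
=\br{v_1}{v_2}\br{v_3}{v_4}+\br{v_1}{v_4}\br{v_2}{v_3}.
\end{equation}

We need two classical consequences of \eqref{tt}. The first is the partial
fraction expansion. If $P(w)=[w-b_1]\dotsm[w-b_k]$ and $\delta=|t|-|b|$, where
$t=(t_1,\dots,t_k)$, then
\begin{equation}\label{pf}
\frac{P(w)}{[w-t_1]\dotsm[w-t_k]}
=\sum_{i=1}^k\frac{[w-t_i+\delta]}{[w-t_i][\delta]}\,
\frac{P(t_i)}{\prod_{j\neq i}[t_i-t_j]},
\end{equation}
whenever the denominators are non-zero. By linearity, $P$ may also be a linear
combination of such products, all with the same value of $|b|$. The choice
$b_j=t_j-\ep$, where $\ep=\pm1$, gives
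\begin{equation}\label{pfs}
\sum_{i=1}^k\frac{[t_i-w-\ep k]}{[t_i-w]}
\prod_{j\neq i}\frac{[t_i-t_j+\ep]}{[t_i-t_j]}
=\frac{[k]}{[1]}\prod_{j=1}^k\frac{[t_j-w-\ep]}{[t_j-w]}.
\end{equation}
The second is Frobenius' determinant \cite{f},
\begin{multline}\label{fd}
\det_{1\leq i,j\leq n}\left(\frac{[x_i-y_j+\ga]}{[x_i-y_j]}\right)\\
=(-1)^{\binom n2}[\ga]^{n-1}\big[|x|-|y|+\ga\big]
\frac{\prod_{1\leq i<j\leq n}[x_i-x_j][y_i-y_j]}{\prod_{i,j=1}^n[x_i-y_j]}.
\end{multline}

For completeness, we recall why they hold. The case $k=2$ of \eqref{pf} is
\eqref{tt} for $(w,t_1,t_2,b_1)$, with $s=b_1+b_2$. For larger $k$, multiply the
expansion with $k-1$ factors by $[w-b_k]/[w-t_k]$ and apply the case $k=2$ to
each term. The result is a linear combination of the functions
$[w-t_i+\delta]/[w-t_i]$, whose coefficients are read off at $w=t_i$. Next, if
\eqref{pf} is applied to the right-hand side of \eqref{fd} as a function of
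$x_1$, one obtains, by induction on $n$, the expansion of the determinant along
its first row.

\section{The 8VSOS model}\label{ms}

We use the definitions of \cite[\S 3]{r}, except that we add $\la$ to all
heights. A \emph{height matrix} is a matrix $(H_{ij})_{0\leq i,j\leq n}$ in which
neighbours in a row or column differ by $\pm1$. It is a \emph{state} if it
satisfies the domain wall boundary conditions
$$H_{0j}=H_{j0}=\la+j,\qquad H_{nj}=H_{jn}=\la+n-j,\qquad 0\leq j\leq n.$$

Let $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_n)$. For $1\leq i,j\leq n$, the
\emph{block} $(i,j)$ is the submatrix in rows $i-1,i$ and columns $j-1,j$. With
$u=x_i-y_j$, its weight is given by
\begin{gather*}
W\blk{a}{a\pm1}{a\pm1}{a\pm2}=\frac{[u+1]}{[1]},\\
W\blk{a}{a\pm1}{a\mp1}{a}=\frac{[u][a\pm1]}{[1][a]},\qquad
W\blk{a}{a\pm1}{a\pm1}{a}=\frac{[a\mp u]}{[a]}.
\end{gather*}
The weight of a height matrix is the product of the weights of its $n^2$ blocks.
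The partition function $Z_n(x;y;\la)$ is the sum of the weights of all states.

\section{Elliptic weight functions}\label{wfs}

If $f$ and $g$ are symmetric functions of $k$ and $l$ variables, their
\emph{shuffle product} is
$$(f*g)(t_1,\dots,t_{k+l})
=\sum_{\substack{S\subseteq\{1,\dots,k+l\}\\|S|=l}}
f\big((t_j)_{j\notin S}\big)\,g\big((t_i)_{i\in S}\big)
\prod_{i\in S,\,j\notin S}\frac{[t_i-t_j+1]}{[t_i-t_j]}.$$
This product is bilinear. It is also associative, since both bracketings of a
triple product give the same sum over ordered partitions into three sets. For
functions of one variable,
\begin{equation}\label{sym}
(g_1*\dots*g_n)(t_1,\dots,t_n)=\sum_{\sigma\in S_n}
\prod_{1\leq i<j\leq n}\frac{[t_{\sigma(j)}-t_{\sigma(i)}+1]}{[t_{\sigma(j)}-t_{\sigma(i)}]}
\prod_{r=1}^n g_r(t_{\sigma(r)}).
\end{equation}

A \emph{path} goes from the matrix position $(0,0)$ to $(n,n)$ by steps down or
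to the right. A step down into row $i$ has label $x_i$, and a step right into
column $j$ has label $y_j$. We identify the path with its sequence of labels
$z=(z_1,\dots,z_{2n})$. A \emph{profile} is a sequence of heights
$h=(h_0,\dots,h_{2n})$ along the path, with $h_0=h_{2n}=\la$ and
$h_k-h_{k-1}=\pm1$. We call $k$ an \emph{ascent} if $h_k=h_{k-1}+1$. If
$k_1<\dots<k_n$ are the ascents, we define the \emph{weight function}
$$F(z;h)=\phi_{k_1}*\dots*\phi_{k_n},$$
where
$$\phi_k(t)=[h_{k-1}+z_k-t]\prod_{l<k}[t-z_l]\prod_{l>k}[t-z_l+1].$$

The following exchange relation describes what happens when the path is moved
across one block.

\begin{lemma}\label{el}
Suppose that $(z_k,z_{k+1})=(y_j,x_i)$ and $(h_{k-1},h_k,h_{k+1})=(a,b,d)$. Let
$z'$ be $z$ with $z_k$ and $z_{k+1}$ interchanged, and let $h^c$ be $h$ with
$h_k$ replaced by $c$. Then, with $u=x_i-y_j$,
$$\frac{[u+1]}{[1]}\,F(z;h)=\sum_c W\blk abcd F(z';h^c),$$
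where $c$ runs over the heights that differ by $\pm1$ from both $a$ and $d$.
\end{lemma}

\begin{proof}
In this proof, we write $x,y$ for $x_i,y_j$. For $l\neq k,k+1$, the function
$\phi_l$ is symmetric in $z_k,z_{k+1}$ and independent of $h_k$, so it is the
same in all terms. Thus, only ascents at $k$ and $k+1$ matter. We suppress the
factor $\prod_{l<k}[t-z_l]\prod_{l>k+1}[t-z_l+1]$, which is common to $\phi_k$
and $\phi_{k+1}$ in all terms.

If $d=a-2$, neither $k$ nor $k+1$ is an ascent, and there is nothing to prove.

If $d=a$, exactly one of them is an ascent. Take $s=a+x+y-1$. On the path $z$,
the ascent contributes
\begin{align*}
[t-x+1][a+y-t]&=\br t{x-1}&&\text{if }b=a+1,\\
[t-y][a-1+x-t]&=\br ty&&\text{if }b=a-1.
\end{align*}
On $z'$ it likewise contributes $\br t{y-1}$ if $c=a+1$ and $\br tx$ if $c=a-1$.
After multiplication by $[1][a]$, the claim therefore reduces to
\begin{align*}
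[u+1][a]\br t{x-1}&=[u][a+1]\br tx+[1][a-u]\br t{y-1},\\
[u+1][a]\br ty&=[1][a+u]\br tx+[u][a-1]\br t{y-1}.
\end{align*}
This is \eqref{tt} for $(t,x,v,y-1)$, with $v=x-1$ and $v=y$, respectively.

If $d=a+2$, both are ascents, and we must show that $\phi_k*\phi_{k+1}$ is
symmetric in $x$ and $y$. Take $s=a+x+y+1$. On the path $z$ we have
$\phi_k(t_1)\phi_{k+1}(t_2)=\br{t_1+1}x\br{t_2}y$. By \eqref{tt} for
$(t_1+1,t_2,x,y)$,
$$\br{t_1+1}x\br{t_2}y-\br{t_1+1}y\br{t_2}x
=[t_1-t_2+1][s-1-t_1-t_2]\br xy.$$
When multiplied by $[t_2-t_1+1]/[t_2-t_1]$, this becomes antisymmetric in $t_1$
and $t_2$, so its symmetrization \eqref{sym} is zero.
\end{proof}

We can now compute the partition function. Put
\begin{gather*}
\Psi(\la)=(\psi_1*\dots*\psi_n)(x_1,\dots,x_n),\\
\psi_r(t)=[\la+r-1+y_r-t]\prod_{j=1}^{r-1}[t-y_j]\prod_{j=r+1}^n[t-y_j+1].
\end{gather*}

\begin{proposition}\label{wp}
One has
$$Z_n(x;y;\la)=\frac{\Psi(\la)}{[1]^{n(n-1)}[\la][\la+1]\dotsm[\la+n-1]}.$$
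\end{proposition}

\begin{proof}
The path $(y,x)$ follows the top row and the right column, and the path $(x,y)$
follows the left column and the bottom row. On both, the domain wall profile is
$h^*=(\la,\la+1,\dots,\la+n,\dots,\la+1,\la)$. Start from $F(y,x;h^*)$ and apply
Lemma~\ref{el} once to each block, taking the rows from top to bottom and each
row from right to left. The move across block $(i,j)$ introduces a sum over
$H_{i,j-1}$. We obtain
\begin{equation}\label{sw}
F(y,x;h^*)\prod_{i,j=1}^n\frac{[x_i-y_j+1]}{[1]}=\sum_hZ(h)F(x,y;h),
\end{equation}
where $Z(h)$ is the total weight of the height matrices with profile $h^*$ along
$(y,x)$ and $h$ along $(x,y)$. In particular, $Z(h^*)=Z_n(x;y;\la)$.

Evaluate \eqref{sw} at $(t_1,\dots,t_n)=x$. For the path $(x,y)$, we have
$\phi_k(x_i)=0$ whenever $i<k$. Every profile $h\neq h^*$ has an ascent $k>n$,
so it contributes zero. For $h=h^*$, a term of \eqref{sym} vanishes unless
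$\sigma(r)\geq r$ for all $r$, that is, unless $\sigma=\operatorname{id}$. The
right-hand side of \eqref{sw} thus becomes
$$Z_n(x;y;\la)\prod_{r=1}^n[\la+r-1]\prod_{i\neq j}[x_i-x_j+1]
\prod_{i,j=1}^n[x_i-y_j+1].$$
On the left, $\phi_r(t)=\psi_r(t)\prod_{j=1}^n[t-x_j+1]$, so $F(y,x;h^*)$ becomes
$$\Psi(\la)\,[1]^n\prod_{i\neq j}[x_i-x_j+1].$$
Cancelling the common factors gives the result.
\end{proof}

\section{The Izergin--Korepin-type identity}\label{iks}

For $S\subseteq\{1,\dots,n\}$, let $x_i^S=x_i+1$ if $i\in S$ and $x_i^S=x_i$
otherwise. We are going to prove \cite[Theorem 5.1]{r}, which is the following
statement.

\begin{theorem}[Rosengren]\label{mt}
If $\ga$ is generic, then
\begin{multline}\label{mti}
Z_n(x;y;\la)=\frac{(-1)^{\binom n2}[\la+n]}{[1]^{n^2}[\ga]^n\big[|x|-|y|+\la+\ga+n\big]}\,
\frac{\prod_{i,j=1}^n[x_i-y_j][x_i+1-y_j]}{\prod_{1\leq i<j\leq n}[x_i-x_j][y_i-y_j]}\\
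\times\sum_{S\subseteq\{1,\dots,n\}}(-1)^{|S|}
\frac{[\la+\ga+n-|S|]}{[\la+n-|S|]}
\det_{1\leq i,j\leq n}\left(\frac{[x_i^S-y_j+\ga]}{[x_i^S-y_j]}\right).
\end{multline}
\end{theorem}

To expand Proposition \ref{wp} in partial fractions, we need the values of
$\Psi$ at $0,-1,\dots,-n$. The key point is that when $\la=-m$, the first $m$
factors of $\psi_1*\dots*\psi_n$ collapse to a single product, and so do the
last $n-m$. The sum over permutations then becomes a sum over subsets. (For
symmetrization identities of a similar kind, see \cite{bo,tv}.) Write
$$T_S=\prod_{i\in S,\,j\notin S}\frac{[x_i-x_j+1]}{[x_i-x_j]}
\prod_{j=1}^n\Bigg(\prod_{i\in S}[x_i-y_j]\prod_{i\notin S}[x_i-y_j+1]\Bigg).$$

\begin{lemma}\label{vl}
For $m=0,1,\dots,n$,
$$\Psi(-m)=(-1)^n\frac{[m]!\,[n-m]!}{[1]^n}\sum_{|S|=n-m}T_S.$$
\end{lemma}

\begin{proof}
For $0\leq r\leq n$, let
$$f_r(t)=\prod_{j=1}^r[t-y_j]\prod_{j=r+1}^n[t-y_j+1],\qquad
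f_r^{\otimes k}=f_r(t_1)\dotsm f_r(t_k).$$
When $\la=-m$,
$$\psi_r(t)=-f_{r-1}(t)\frac{[t-y_r+m+1-r]}{[t-y_r+1]}
=-f_r(t)\frac{[t-y_r+m+1-r]}{[t-y_r]}.$$
Use the first expression together with \eqref{pfs} for $(\ep,w)=(1,y_r-1)$, and
the second together with \eqref{pfs} for $(\ep,w)=(-1,y_r)$. This gives
\begin{align*}
f_{r-1}^{\otimes(k-1)}*\psi_r&=-\frac{[k]}{[1]}\,f_r^{\otimes k}
&&\text{if }r=m+k,\\
\psi_r*f_r^{\otimes(k-1)}&=-\frac{[k]}{[1]}\,f_{r-1}^{\otimes k}
&&\text{if }r=m+1-k.
\end{align*}
Applying these identities for $k=1,2,\dots$ in turn, we find that
$$\psi_{m+1}*\dots*\psi_n=\frac{[n-m]!}{(-[1])^{n-m}}\,f_n^{\otimes(n-m)},\qquad
\psi_1*\dots*\psi_m=\frac{[m]!}{(-[1])^m}\,f_0^{\otimes m}.$$
By definition, the value of $f_0^{\otimes m}*f_n^{\otimes(n-m)}$ at $x$ is
$\sum_{|S|=n-m}T_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
We may assume that $[n]!\neq0$. Indeed, this excludes only a discrete set of
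values of $\eta$, and both sides of \eqref{mti} are continuous in $\eta$ wherever
their denominators are non-zero.

Let $P(\la)=\big[|x|-|y|+\la+\ga+n\big]\Psi(\la)$. By \eqref{sym}, this is a
linear combination, with coefficients independent of $\la$, of the products
$$\big[\la+n+\ga+|x|-|y|\big]\prod_{r=1}^n[\la+r-1+y_r-x_{\sigma(r)}],
\qquad\sigma\in S_n.$$
Each of them has the form $[\la-b_0]\dotsm[\la-b_n]$ with
$|b|=-\ga-\binom{n+1}2$. Hence, \eqref{pf} applies with $t=(0,-1,\dots,-n)$ and
$\delta=\ga$, and gives
$$\frac{P(\la)}{[\la][\la+1]\dotsm[\la+n]}
=\sum_{m=0}^n\frac{[\la+\ga+m]}{[\la+m][\ga]}\,
\frac{P(-m)}{(-1)^m[m]!\,[n-m]!}.$$
Insert Proposition \ref{wp} on the left and Lemma \ref{vl} on the right. The
factorials cancel, and we are left with
\begin{multline}\label{fs}
Z_n(x;y;\la)=\frac{[\la+n]}{[1]^{n^2}[\ga]\big[|x|-|y|+\la+\ga+n\big]}\\
\times\sum_{S\subseteq\{1,\dots,n\}}(-1)^{|S|}
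\frac{[\la+\ga+n-|S|]}{[\la+n-|S|]}\big[|x|-|y|+\ga+|S|\big]\,T_S.
\end{multline}

It remains to recognize the terms as determinants, as in \cite[Remark 5.2]{r}.
Since $|x^S|=|x|+|S|$ and
$$\prod_{1\leq i<j\leq n}\frac{[x_i^S-x_j^S]}{[x_i-x_j]}
=\prod_{i\in S,\,j\notin S}\frac{[x_i-x_j+1]}{[x_i-x_j]},$$
the identity \eqref{fd}, with $x$ replaced by $x^S$, says that
\begin{multline*}
\big[|x|-|y|+\ga+|S|\big]\,T_S\\
=\frac{(-1)^{\binom n2}\prod_{i,j=1}^n[x_i-y_j][x_i+1-y_j]}
{[\ga]^{n-1}\prod_{1\leq i<j\leq n}[x_i-x_j][y_i-y_j]}
\det_{1\leq i,j\leq n}\left(\frac{[x_i^S-y_j+\ga]}{[x_i^S-y_j]}\right).
\end{multline*}
Substituting this in \eqref{fs} gives \eqref{mti}.
\end{proof}

\begin{remark}
The proof explains why \eqref{mti} contains a free parameter. Before expanding,
we multiplied $Z_n$ by $\big[|x|-|y|+\la+\ga+n\big]/[\la+n]$. The pole of this
factor supplies the term $S=\emptyset$. Its zero can be placed at any generic
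point, and $\ga$ records that choice.
\end{remark}

\end{document}
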